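\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\sgn}{sgn}

\title[Wave breaking for KP equations]{Wave breaking for the Kadomtsev--Petviashvili equation with fractional or full dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth localized solutions of the fractional KP-I and KP-II equations that break in finite time, for every order of dispersion below one. The construction allows transverse dispersion or dissipation of any finite order. For orders below $2/3$, and for the full dispersion KP equation of water wave theory, every large multiple of a generic compactly supported profile of zero mass breaks.
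\end{abstract}

\maketitle

\section{Introduction}

This paper concerns singularities of the fractional Kadomtsev--Petviashvili (KP) equation
\begin{equation}\label{fKP}
\p_tu+u\p_xu-|D_x|^{\alpha-1}\p_xu\pm\p_x^{-1}\p_y^2u=0
\end{equation}
and of the full dispersion KP equation
\begin{equation}\label{FDKP}
\p_tu+u\p_xu+i\sgn(D_x)\sqrt{|D|\tanh|D|}\,u=0.
\end{equation}
Here $u=u(t,x,y)$ is real, $(x,y)\in\R^2$ and $D=(D_x,D_y)=-i\nabla$. A solution \emph{breaks} at time $T$ if it is uniformly bounded for $0\le t<T$ while $\inf\p_xu(t)\to-\infty$ as $t\to T-$.

\medskip

For $\alpha=3$, \eqref{fKP} is KP-II with the upper sign and KP-I with the lower sign. For $\alpha=1$ it is the dispersionless KP, or Khokhlov--Zabolotskaya, equation in a moving frame. Equation \eqref{FDKP} is a normalized form of a model of Lannes \cite{La}, which retains the exact dispersion relation of gravity waves on water of finite depth. The Cauchy problems were studied in \cite{LPS} and \cite{LS,PSST}, respectively. For functions independent of $y$, the two equations become the fractional KdV equation and the Whitham equation.

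\medskip

Much is known about breaking in one dimension. Blowup of a H\"older norm for $0<\alpha<1$ is due to Castro, C\'ordoba and Gancedo \cite{CCG}. Building on \cite{NS}, Hur and Tao \cite{HT} proved breaking for $0<\alpha<1/2$, and Hur \cite{Hur} reached $\alpha<2/3$ and the Whitham equation. Oh and Pasqualotto \cite{OP} covered all $\alpha<1$, with an open set of data for $\alpha<2/3$ and a set of finite codimension otherwise. Further breaking criteria appear in \cite{SW,BNR,CYY}.

These results give solutions of \eqref{fKP} and \eqref{FDKP} with infinite energy, and there is no finite speed of propagation with which to localize them. The two-dimensional results closest to ours have no weak nonlocal dispersion. They include Alinhac's blowup theory for quasilinear wave equations \cite{Al}, the analysis of dispersionless KP by integrable methods \cite{MS}, and the work of Collot, Ghoul and Masmoudi \cite{CGM} on the Burgers equation with transverse viscosity. The virial argument of \cite{Sa} for generalized KP-I needs a higher power in the nonlinearity and does not control the amplitude. As far as we know, it has remained open whether any localized solution of \eqref{FDKP}, or of \eqref{fKP} with $0<\alpha<1$, breaks.

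\medskip

We answer this question for both equations. More generally, let $z=(x,y)\in\R\times\R^{d-1}$, $d\ge2$, and consider
\begin{equation}\label{gen}
\p_tu+u\p_xu+m(D)u=0.
\end{equation}
We assume that $m$ is measurable, $m(-\xi,-\eta)=\overline{m(\xi,\eta)}$, $\operatorname{Re}m\ge0$, and that for some $0<\alpha<1$ and $s\ge0$,
\begin{equation}\label{symb}
\begin{aligned}
|\p_\xi^i\p_\eta^jm(\xi,\eta)|&\le C_{ij}|\xi|^{\alpha-i}\langle\eta\rangle^s&&\text{for $|\xi|\ge1$ and all $i,j$},\\
|m(\xi,\eta)|&\le C|\xi|^{-1}\langle\eta\rangle^s&&\text{for }|\xi|\le1,
\end{aligned}
\end{equation}
where $\langle\eta\rangle=(1+|\eta|^2)^{1/2}$. This class contains \eqref{fKP} for $0\le\alpha<1$, with either sign, and \eqref{FDKP}. It also contains the three-dimensional Khokhlov--Zabolotskaya equation with attenuation $|D_x|^\alpha$. The transverse order $s$ is arbitrary.

Let $\X^N$ be the space with norm $\|f\|_{H^N}+\|\p_x^{-1}f\|_{H^N}$, and let $\X^\infty=\bigcap_N\X^N$. For an integer $k\ge1$ we consider profiles $\phi\in\X^\infty$ such that
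\begin{equation}\label{flat}
\p^\nu(x+\phi)(0)=0\quad\text{for }1\le|\nu|\le2k,\qquad 1+\p_x\phi(z)\ge c_0\min(|z|^{2k},1)
\end{equation}
for some $c_0\in(0,1/2]$. We also fix functions $\chi_\nu\in\p_xC_c^\infty$ equal to $z^\nu/\nu!$ near the origin.

For an example of \eqref{flat}, multiply $|z|^{2k}-1$ by a radial cutoff with values in $[0,1]$, equal to one near $0$ and supported in the unit ball. Add a nonnegative function in $C_c^\infty(\{1<|x|<2\})$, even in $x$, so that all integrals in $x$ vanish. Then let $\phi$ be the odd primitive in $x$.

\begin{theorem}[Breaking for $0<\alpha<1$]\label{thm1}
Let $m$ be as above, let $2k(1-\alpha)>s+d+3$, and let $\phi\in\X^\infty$ satisfy \eqref{flat}. For every sufficiently large $\lambda$ there is a real vector $b=(b_\nu)_{1\le|\nu|\le2k}$ with $|b|\le\lambda^{-1/3}$ such that the solution of \eqref{gen} with
\[
u(0)=\lambda\Big(\phi+\sum_\nu b_\nu\chi_\nu\Big)
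\]
breaks at $T=1/\lambda$. Both $u$ and $\nabla_yu$ are bounded on $[0,T)\times\R^d$, and
\begin{equation}\label{rate}
\frac{1}{2(T-t)}\le-\inf\p_xu(t)\le\frac{2}{T-t}\qquad\text{for }0\le t<T.
\end{equation}
\end{theorem}

Equation \eqref{fKP} is invariant under $u\mapsto R^{\alpha-1}u(R^\alpha t,Rx,R^{(\alpha+1)/2}y)$. Its breaking data can therefore be taken arbitrarily small in $L^2\cap L^\infty$.

When the dispersion is weaker, the datum needs no adjustment.

\begin{theorem}[Stable breaking]\label{thm2}
Consider either \eqref{FDKP}, or \eqref{fKP} with $0<\alpha<2/3$ and either sign. Let $\phi\in\p_xC_c^\infty(\R^2)$. Suppose that $\p_x\phi$ attains its minimum at exactly one point, where its Hessian is positive definite. Then there is $\lambda_0$ such that for all $\lambda\ge\lambda_0$ the solution with $u(0)=\lambda\phi$ breaks at a time
\[
T=\frac{1+O(\lambda^{-1/3})}{\lambda\,|\inf\p_x\phi|},
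\]
and \eqref{rate} holds. Among profiles supported in a fixed ball, $\lambda_0$ is locally uniform in the $C^\infty$ topology.
\end{theorem}

The hypothesis on $\phi$ is open. It is also dense: at a minimum point of $\p_x\phi$, add a small rescaled copy of the example above with $k=1$.

\medskip

The main idea comes from Hur and Tao \cite{HT}. Along characteristics the slope obeys a Riccati equation with nonlocal forcing. Suppose that the slope has size $q^{-1}$ and that each further derivative costs $q^{-\sigma}$. Their inequality
\begin{equation}\label{split}
\big\||D_x|^{\alpha-1}\p_xf\big\|_{L^\infty}\le C\big(\ell^{-\alpha}\|f\|_{L^\infty}+\ell^{1-\alpha}\|\p_xf\|_{L^\infty}\big),
\end{equation}
valid for $0<\alpha<1$ and $\ell>0$, then shows with $\ell=q^\sigma$ that the forcing is negligible when $\sigma\alpha<1$.

We give the transverse derivatives a separate cost $q^{-\beta}$. If the breaking front is flat, $\sigma$ is close to $1$ and $\beta$ is close to $0$, so any fixed number of transverse derivatives is affordable. Flat profiles and a topological choice of the datum were used in \cite{CGM,OP}. For Theorem~\ref{thm2} we remove the tilt and curvature of the front by a change of variables, in the spirit of the modulation in \cite{BSV}. There $\beta$ is close to $1/2$, and $\p_x^{-1}\p_y^2$ is borderline at low frequencies in $x$. A second splitting, at the frequency $q^{-1/4}$, resolves this.

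\medskip

We do not prove that breaking is stable for $2/3\le\alpha<1$, and the method does not reach $\alpha>1$.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

We use the standard local theory given by the energy method; see \cite{IN} for KP-type equations. Since $m(D)$ commutes with derivatives and $\operatorname{Re}m\ge0$, the Sobolev estimates are those of the Burgers equation. A datum in $\X^\infty$ thus has a unique solution in $C([0,T);\X^\infty)\cap C^1([0,T);H^\infty)$. It can be continued as long as $\|\nabla u\|_{L^\infty}$ is bounded, and on compact time intervals it depends smoothly on parameters in the datum. For the Gagliardo--Nirenberg and Moser inequalities we refer to \cite[Chapter 13]{Ta}. We write $\|\cdot\|_p$ for the $L^p$ norm.

\medskip

Put $\epsilon=1/\lambda$ and $\delta=\epsilon^{1/3}$. After rescaling amplitude and time by $\lambda$, the problem reads
\begin{equation}\label{eq}
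\p_tu+u\p_xu=F:=-\epsilon Lu,\qquad u(0)=\phi_b,
\end{equation}
with $L=m(D)$ and $\phi_b=\phi+\sum b_\nu\chi_\nu$. We seek $|b|\le\delta$ for which $u$ breaks at time $1$.

Let $S$ be the least even integer with $S\ge s+d$, and set
\[
\gamma=\frac1{2k},\qquad 2\kappa=1-\alpha-(S+1)\gamma>0,\qquad J=2k+S+2.
\]
Define $\theta,\sigma,\beta$ and choose an integer $N$ by
\begin{equation}\label{par}
\theta=\frac{\kappa}{2J},\quad \sigma=1+\gamma+\theta,\quad\beta=\gamma+2\theta,\quad \theta\Big(N-1-\frac d2\Big)\ge(d+2)J.
\end{equation}
Then $\sigma\le2$, $\beta\le1$ and $N\ge\max(4k,J)$. Besides \eqref{flat} and continuity in $b$, we use only the following properties of the data:
\begin{equation}\label{data}
\p^\nu(x+\phi_b)(0)=b_\nu\ \ (1\le|\nu|\le2k),\quad\|\phi_b-\phi\|_{C^{2k+1}}\le C\delta,\quad\|\phi_b\|_{\X^N}\le C.
\end{equation}
Constants never depend on $\epsilon$, $b$ or $t$.

For a multi-index $\nu$, let $\nu_1$ be the number of $x$-derivatives. Set
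\[
q=1-t,\qquad[\nu]=\nu_1+\gamma|\nu|,\qquad w_0=1,\qquad w_\nu=q^{\gamma-[\nu]}\quad(\nu\ne0).
\]
The weights $w_\nu\ge1$ are nondecreasing in $t$ and in $\nu$, and
\begin{equation}\label{w}
w_{\nu+\mu}\le q^{-[\mu]}w_\nu,\qquad q^{-[\nu]}\le q^{-\gamma}w_\nu.
\end{equation}
We shall propagate the bounds
\begin{equation}\label{boot}
\|\p^\nu u(t)\|_\infty\le Aw_\nu\quad(|\nu|\le2),\qquad\p_xu\ge-\Big(1+\frac\gamma2\Big)q^{-1},
\end{equation}
where $A$ will be fixed later. Constants that depend on $A$ are written $C_A$. In the three lemmas below, $u$ solves \eqref{eq} on $[0,T_1]$ with $T_1<1$, and all hypotheses and conclusions refer to that interval.

\begin{lemma}\label{lem1}
Let $\langle\nu\rangle=\sigma\nu_1+\beta(|\nu|-\nu_1)$. If \eqref{boot} holds, then
\begin{align}
\|\p^\nu u\|_2&\le C_Aq^{-\langle\nu\rangle}&&\text{for }|\nu|\le N,\label{L2}\\
\|\p^\nu u\|_\infty&\le C_Aq^{-\kappa}w_\nu&&\text{for }|\nu|\le J.\label{Linf}
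\end{align}
\end{lemma}

\begin{proof}
Write $\mathsf D^\nu=q^{\langle\nu\rangle}\p^\nu$. These are the ordinary derivatives in the variables $(q^{-\sigma}x,q^{-\beta}y)$. Let $\mathsf D^n$ denote the collection of those of order $n$, and put $E=\|\mathsf D^Nu\|_2^2$. Since $\|u\|_2$ does not increase, interpolation gives $\|\mathsf D^nu\|_2^2\le C(E+1)$ for $n\le N$.

For $|\nu|=N$, the Leibniz rule and an integration by parts give
\begin{align*}
\frac12\frac d{dt}\|\p^\nu u\|_2^2\le{}&-\Big(\nu_1+\frac12\Big)\int\p_xu\,(\p^\nu u)^2-\sum_{j=2}^d\nu_j\int\p_ju\,\p^{\nu-e_j+e_1}u\,\p^\nu u\\
&-\sum_{\substack{\mu\le\nu\\2\le|\mu|\le N-1}}\binom\nu\mu\int\p^\mu u\,\p^{\nu-\mu+e_1}u\,\p^\nu u.
\end{align*}
We multiply by $q^{2\langle\nu\rangle}$ and treat the three terms in turn. Since $\gamma N\ge2$,
\[
(\nu_1+\tfrac12)(1+\tfrac\gamma2)\le\nu_1+\gamma N\le\langle\nu\rangle.
\]
By \eqref{boot}, the first term is therefore absorbed by the time derivative of the weight.

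Since $|\nabla_yu|\le CA$, the second term contributes at most $C_Aq^{\beta-\sigma}E=C_Aq^{\theta-1}E$.

For the third, \eqref{boot} gives $\|\mathsf D^2u\|_\infty\le C_Aq^{\gamma+2\theta}$. We apply the Moser product inequality to second derivatives of $u$, in the rescaled variables, to find
\begin{align*}
q^{\langle\nu\rangle}\|\p^\mu u\,\p^{\nu-\mu+e_1}u\|_2&=q^{-\sigma}\|\mathsf D^\mu u\,\mathsf D^{\nu-\mu+e_1}u\|_2\\
&\le Cq^{-\sigma}\|\mathsf D^2u\|_\infty\|\mathsf D^{N-1}u\|_2\le C_Aq^{\theta-1}(E+1)^{1/2}.
\end{align*}
Altogether,
\begin{equation}\label{gron}
E'\le C_Aq^{\theta-1}(E+1).
\end{equation}
As $q^{\theta-1}$ is integrable on $[0,1)$, \eqref{L2} follows.

For $\nu=0$, \eqref{Linf} is part of \eqref{boot}. Otherwise write $\nu=\mu+e_j$ and $f=\p_ju$. The Gagliardo--Nirenberg inequality in the rescaled variables gives
\[
\|\mathsf D^\mu f\|_\infty\le C\|f\|_\infty^{1-\vartheta}\Big(q^{-(\sigma+(d-1)\beta)/2}\|\mathsf D^{N-1}f\|_2\Big)^{\vartheta},\qquad\vartheta=\frac{|\mu|}{N-1-d/2}.
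\]
By \eqref{L2}, the quantity in large parentheses is at most $C_Aq^{-d-2}$. By \eqref{par}, $(d+2)\vartheta\le\theta$. Hence $\|\mathsf D^\mu f\|_\infty\le C_Aq^{-\theta}w_{e_j}$. Since $\langle\mu\rangle\le[\mu]+2\theta(J-1)$ and $2\theta J=\kappa$, this proves \eqref{Linf}.
\end{proof}

The function $\p_x^{-1}u$ solves $(\p_t+\epsilon L)\p_x^{-1}u=-u^2/2$, and the linear flow is a contraction on $L^2$ that commutes with derivatives. Duhamel's formula, the Moser inequality in $y$ and \eqref{L2} therefore show that \eqref{boot} implies
\begin{equation}\label{prim}
\|\langle D_y\rangle^j\p_x^{-1}u(t)\|_2\le C+C_A\int_0^tq(t')^{-\beta j}\,dt'\qquad(0\le j\le N).
\end{equation}

\begin{lemma}\label{lem2}
If \eqref{boot} holds, then
\begin{equation}\label{force}
\|\p^\nu Lu\|_\infty\le C_Aq^{\kappa-1}w_\nu\qquad\text{for }|\nu|\le2k+1.
\end{equation}
\end{lemma}

\begin{proof}
Take a smooth partition $1=\psi_0(\xi)+\sum_{R=2,4,\dots}\psi(\xi/R)$, with $\psi_0$ supported in $|\xi|\le2$ and $\psi$ in $1/2\le|\xi|\le2$. By \eqref{symb}, every derivative of
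\[
R^{-\alpha}m(R\xi,\eta)\,\psi(\xi)\,\xi^{-i}\langle\eta\rangle^{-S},\qquad i=0,1,
\]
is bounded in $L^1$ uniformly in $R$. The corresponding kernels are then uniformly bounded in $L^1$. With $g=\langle D_y\rangle^Sf$, it follows that
\[
\|L\psi(D_x/R)f\|_\infty\le CR^\alpha\min\big(\|g\|_\infty,R^{-1}\|\p_xg\|_\infty\big).
\]
Splitting the sum over $R$ at $1/\ell$ gives an analogue of \eqref{split}:
\[
\|L(1-\psi_0(D_x))f\|_\infty\le C\sum_{|j|\le S}\big(\ell^{-\alpha}\|\p_y^jf\|_\infty+\ell^{1-\alpha}\|\p_x\p_y^jf\|_\infty\big).
\]
Take $f=\p^\nu u$ and $\ell=q^{1+\gamma}$. By \eqref{Linf} and \eqref{w}, the right side is at most
\[
C_Aq^{-\alpha(1+\gamma)-\gamma S-\kappa}w_\nu\le C_Aq^{\kappa-1}w_\nu.
\]

For the low frequencies, \eqref{symb} and the Cauchy--Schwarz inequality in Fourier space give
\[
\|L\psi_0(D_x)\p^\nu u\|_\infty\le C\|\langle D_y\rangle^{S+|\nu|}\p_x^{-1}u\|_2.
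\]
We have $\beta(S+|\nu|)\le\gamma|\nu|+\gamma S+\kappa$ and $\gamma S+\kappa<1$. So \eqref{prim} bounds the last norm by $C_Aq^{-\gamma|\nu|}\le C_Aq^{-\gamma}w_\nu\le C_Aq^{\kappa-1}w_\nu$.
\end{proof}

We turn to the characteristics. For a label $z=(a,y)$, define
\[
\p_tX(t;z)=U(t;z):=u(t,X(t;z),y),\qquad X(0;z)=a,\qquad W=X+qU.
\]
Thus $W$ is the position that a particle would reach at time $1$ if it kept its present velocity. With $\widetilde F(t;z)=F(t,X(t;z),y)$, we have
\begin{equation}\label{char}
\p_tU=\widetilde F,\qquad\p_tW=q\widetilde F.
\end{equation}
The flatness of the front is measured by the vector $B(t)$ with components
\[
B_\nu(t)=q^{-\gamma(2k+1-|\nu|)}\p_z^\nu W(t;0),\qquad1\le|\nu|\le2k.
\]
By \eqref{data}, $B(0)=b$.

\begin{lemma}\label{lem3}
Let $\delta$ be sufficiently small. Assume that $|B|\le\delta$ and
\begin{equation}\label{F}
\|\p^\nu F\|_\infty\le\delta^2q^{\kappa-1}w_\nu\qquad\text{for }|\nu|\le2k+1.
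\end{equation}
Then, for a constant $C_0$ independent of $A$,
\begin{equation}\label{better}
\|\p^\nu u\|_\infty\le C_0w_\nu\quad(|\nu|\le2),\qquad|1+q\inf\p_xu|\le C_0\delta.
\end{equation}
Moreover, $\frac d{dt}|B|^2>0$ whenever $|B|=\delta$.
\end{lemma}

\begin{proof}
The bound on $u$ itself follows by integrating \eqref{char}. For the derivatives, put $\kappa_1=\kappa/(4k+2)$ and $r=|z|+q^\gamma$. We first work in the shrinking ball
\[
\Omega(t)=\{z:|z|^{2k}\le q^{1-\kappa_1}\}.
\]
We claim that in $\Omega(t)$, for $1\le|\nu|\le2k+1$,
\begin{equation}\label{inner}
|\p_z^\nu(X-a-t\phi)|\le C\delta r^{2k+1-|\nu|},\qquad|\p_z^\nu(U-\phi)|\le C\delta q^{\gamma(1-|\nu|)}.
\end{equation}
Since $X-a-t\phi$ vanishes at $t=0$, a continuity argument allows us to assume the first bound with $1$ in place of $C\delta$.

Writing $a+t\phi=(a+\phi)-q\phi$ and using \eqref{flat}, we then have in $\Omega(t)$
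\begin{equation}\label{Xb}
|\p_z^\nu X|\le Cr^{2k+1-|\nu|}\le Cq^{1+\gamma-\gamma|\nu|-\kappa_1}.
\end{equation}
By the chain rule, $\p_z^\nu\widetilde F$ is a sum of terms
\[
(\p_x^i\p_y^jF)\,\p_z^{\mu^1}X\cdots\p_z^{\mu^i}X,\qquad|\mu^l|\ge1,\quad|j|+\sum_l|\mu^l|=|\nu|.
\]
Since $i\kappa_1\le\kappa/2$, \eqref{F} and \eqref{Xb} yield
\begin{equation}\label{Ft}
|\p_z^\nu\widetilde F|\le C\delta^2q^{\kappa/2-1}q^{\gamma(1-|\nu|)}\qquad\text{in }\Omega(t).
\end{equation}
A label in $\Omega(t)$ belongs to $\Omega(t')$ for all $t'\le t$, so we may use \eqref{Ft} to integrate \eqref{char} from time $0$. Together with \eqref{data}, this gives the second bound in \eqref{inner}. For $|\nu|=2k+1$ we have $q\cdot q^{\gamma(1-|\nu|)}=1$, and we also obtain $|\p_z^\nu(W-a-\phi)|\le C\delta$.

For $1\le|\nu|\le2k$, \eqref{flat} and $|B|\le\delta$ give
\[
|\p_z^\nu(W-a-\phi)(t;0)|\le\delta q^{\gamma(2k+1-|\nu|)}.
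\]
Taylor's formula now shows that $|\p_z^\nu(W-a-\phi)|\le C\delta r^{2k+1-|\nu|}$ in $\Omega(t)$ for $1\le|\nu|\le 2k+1$. The identity
\[
X-a-t\phi=(W-a-\phi)-q(U-\phi)
\]
completes the proof of \eqref{inner}.

By \eqref{char} and \eqref{Ft} at $z=0$,
\[
qB_\nu'=\gamma(2k+1-|\nu|)B_\nu+O(\delta^2).
\]
Thus $qB\cdot B'\ge\gamma|B|^2-C\delta^2|B|$, which proves the last assertion of the lemma.

\medskip

Next we convert \eqref{inner} into bounds on $u$. In $\Omega(t)$ we have $|z|\le1$, and so
\[
1+t\p_x\phi\ge q+tc_0|z|^{2k}\ge cr^{2k}.
\]
Consequently,
\[
\p_aX=(1+O(\delta))(1+t\p_x\phi),\qquad\p_aU=\p_x\phi+O(\delta).
\]
The slope $v=\p_xu(t,X,y)=\p_aU/\p_aX$ therefore satisfies $qv(t;0)=-1+O(\delta)$ and
\begin{equation}\label{slope}
v\ge-(1+C\delta)\frac{1-c_0|z|^{2k}}{q+tc_0|z|^{2k}}\ge-\frac{1+C\delta}{q+c_0|z|^{2k}}.
\end{equation}
In terms of the labels, the Eulerian derivatives $\p_x$ and $\nabla_y$ are $(\p_aX)^{-1}\p_a$ and $\nabla_y-(\nabla_yX/\p_aX)\p_a$. From \eqref{inner}, \eqref{Xb} and $\p_aX\ge cr^{2k}\ge cq$, the functions
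\[
q/\p_aX,\qquad\nabla_yX/\p_aX,\qquad\nabla_zU
\]
are $O(1)$, and their gradients in $z$ are $O(q^{-\gamma})$. Hence $|\p^\nu u|\le Cw_\nu$ for $|\nu|=1,2$ at all points with labels in $\Omega(t)$.

\medskip

It remains to follow a label $z\neq0$ after the time $t_z$ at which it leaves $\Omega(t)$. For $|z|\ge1$ we set $t_z=0$. Let
\[
Q=q+\tfrac12c_0q^{1-\kappa_1}.
\]
For small $\delta$ we have $v>-1/Q$ at time $t_z$. This follows from \eqref{slope} if $|z|<1$, and from \eqref{flat} and \eqref{data} otherwise. Along the characteristic, $v'=-v^2+\p_xF$. At a first time with $v=-1/Q$ we would have
\[
\Big(v+\frac1Q\Big)'=\frac{c_0(1-\kappa_1)q^{-\kappa_1}}{2Q^2}+\p_xF\ge cq^{\kappa_1-2}-\delta^2q^{\kappa-2}>0,
\]
which is impossible. Thus $v>-1/Q>-1/q$ for $t\ge t_z$.

Since $\int_0^1Q^{-1}\,dt<\infty$, a solution of $f'+nvf=g$ with $n\in\{1,2,3\}$ satisfies
\[
|f(t)|\le C|f(t_z)|+C\int_{t_z}^t|g|\,dt'.
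\]
We apply this successively to the following equations, in which primes denote derivatives along the characteristic and $i,j\ge2$:
\begin{align*}
u_x'+vu_x&=F_x,& u_j'+vu_j&=F_j,\\
u_{xx}'+3vu_{xx}&=F_{xx},& u_{xj}'+2vu_{xj}&=F_{xj}-u_ju_{xx},
\end{align*}
\[
u_{ij}'+vu_{ij}=F_{ij}-u_iu_{xj}-u_ju_{xi}.
\]
The values at $t_z$ are $O(w_\nu(t_z))$. The integrals of $\p^\nu F$ are $O(w_\nu(t))$ by \eqref{F}. The remaining sources in the last two equations are $O(q^{-2-\gamma})$ and $O(q^{-1-\gamma})$. Their integrals are $O(q^{-1-\gamma})$ and $O(q^{-\gamma})$, which are the required bounds for $u_{xj}$ and $u_{ij}$. Every point lies on a characteristic, so \eqref{better} follows.
\end{proof}

We now fix the constants. Enlarge $C_0$ so that \eqref{better} holds at $t=0$ for all $|b|\le\delta$, and take $A=2C_0$. Then take $\epsilon$ so small that Lemma~\ref{lem3} applies, $C_0\delta\le\gamma/4$, and $C_A\epsilon\le\delta^2$ for the constant in \eqref{force}. With these choices \eqref{boot} implies \eqref{F}. As long as $|B|\le\delta$, it therefore implies the strictly stronger bounds \eqref{better}. By continuity, \eqref{better} holds on every interval of existence $[0,T_1]\subset[0,1)$ on which $|B|\le\delta$.

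\medskip

For $|b|\le\delta$, let $T_b\le1$ be the supremum of such $T_1$. Suppose that $T_b<1$ for every $b$. By \eqref{better} the solution continues past $T_b$, so $|B(T_b)|=\delta$. By the last assertion of Lemma~\ref{lem3}, $|B|<\delta$ before $T_b$ and $|B|>\delta$ immediately afterwards. Continuous dependence then shows that $b\mapsto T_b$ is continuous. Also, $T_b=0$ when $|b|=\delta$. Hence $b\mapsto B(T_b)$ is a retraction of the closed ball $|b|\le\delta$ onto its boundary, contrary to Brouwer's theorem.

Therefore $T_b=1$ for some $b$. The corresponding solution exists and satisfies \eqref{better} on $[0,1)$. Undoing the rescaling proves Theorem~\ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}

We keep the notation of Section~\ref{sec2}, including \eqref{par}, but now take
\[
d=2,\qquad k=1,\qquad\gamma=\tfrac12,\qquad J=6,\qquad2\kappa=\min\big(\tfrac18,1-\tfrac32\alpha\big),
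\]
with $\alpha=1/2$ in the case of \eqref{FDKP}.

Lemma~\ref{lem3} and the argument after it use $L$ only through \eqref{force} and the local theory. They apply unchanged if $L$ depends on $t$ and $b$, provided that the solution depends continuously on $b$. We shall generate the five parameters $b_\nu$ by changes of variables in a single solution, and then verify \eqref{force} for the transformed equations.

\medskip

After a translation and a change of $\lambda$, we may assume that $\p_x\phi$ has its minimum $-1$ at the origin. For $\pi=(l,x_0,y_0,p,c)$, put
\[
\phi^\pi(x,y)=l\,\phi\big(x+x_0+py+\tfrac12cy^2,\ y+y_0\big).
\]
The derivatives of $x+\phi^\pi$ of orders one and two at the origin are
\begin{gather*}
b_{10}=1+l\phi_x,\qquad b_{20}=l\phi_{xx},\qquad b_{11}=l(\phi_{xy}+p\phi_{xx}),\\
b_{01}=l(\phi_y+p\phi_x),\qquad b_{02}=l(\phi_{yy}+2p\phi_{xy}+p^2\phi_{xx}+c\phi_x),
\end{gather*}
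where the derivatives of $\phi$ are evaluated at $(x_0,y_0)$. They all vanish at $\pi_0=(1,0,0,\phi_y(0),\phi_{yy}(0))$.

The Jacobian of $\pi\mapsto b$ at $\pi_0$ is block triangular. Three diagonal entries equal $-1$, and the remaining $2\times2$ block has the same determinant as the Hessian of $\phi_x$ at $0$. So there is a smooth local inverse $\pi(b)$. The profile $\phi^{\pi_0}$ satisfies \eqref{flat} with $k=1$, because the minimum of $\phi_x$ is unique and nondegenerate. The family $\phi_b=\phi^{\pi(b)}$ satisfies \eqref{data}, with $\phi^{\pi_0}$ in place of $\phi$.

Let $u_*$ be the solution with datum $\lambda\phi$, and set
\[
\tilde u(t,x,y)=\epsilon l\,u_*(\epsilon lt,x+x_0,y+y_0).
\]
This function solves the original equation with its linear spatial terms multiplied by $\epsilon l$. We now transform it into a solution of \eqref{eq} with datum $\phi_b$.

\medskip

\emph{The fractional KP equation.} Put $e=\pm\epsilon l$, with the sign of \eqref{fKP}, and
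\[
n=1-2ect,\qquad h=\frac{py+\frac12cy^2+ep^2t}{n},\qquad g=\frac{y+2ept}{n},\qquad\tau=\int_0^tn^{-1/2}\,dt'.
\]
For $0\le t\le2$ we have $n=1+O(\epsilon)$. Direct differentiation gives
\[
h_t=eh_y^2,\qquad g_t=2eh_yg_y,\qquad(n^{-1/2})'=eh_{yy}n^{-1/2}.
\]
It follows that the substitution
\begin{equation}\label{lens}
\tilde u(t,x,y)=n^{-1/2}u(\tau,x-h,g),
\end{equation}
a variant of the classical KP symmetries \cite{DKLW}, leads to \eqref{eq} in the time $\tau$, with
\[
L=a_1|D_x|^{\alpha-1}\p_x+a_2\p_x^{-1}\p_y^2,\qquad a_1=-ln^{1/2},\quad a_2=\pm ln^{-3/2}.
\]
This is a skew-adjoint Fourier multiplier. Its coefficients are bounded and smooth in $(\tau,b)$ for $0\le\tau\le1$. The local theory, Lemma~\ref{lem1} and \eqref{prim} therefore hold as before.

Since $h_y$ is unbounded, we must check that \eqref{lens} takes the $\X^\infty$ solution $u$ of \eqref{eq} to an $\X^\infty$ function. Let $\Gamma=\epsilon\int_0^\tau a_2$. For each $\varrho\in\R$,
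\[
u(\tau,\ x+\varrho y-\varrho^2\Gamma,\ y-2\varrho\Gamma)
\]
solves the same equation as $u$. Its datum $\phi_b(x+\varrho y,y)$ is a smooth function of $\varrho$ with values in $\X^\infty$, because $\phi_b\in\p_xC_c^\infty$. Differentiating at $\varrho=0$ shows that $(y\p_x-2\Gamma\p_y)^ju$, and hence $(y\p_x)^ju$, is continuous in time with values in $\X^\infty$ for all $j$. Thus the right side of \eqref{lens} is an $\X^\infty$ solution for as long as $u$ exists, and by uniqueness it equals $\tilde u$.

We write $t$ for $\tau$ again and prove \eqref{force}. Assume \eqref{boot} and let $|\nu|\le3$. By \eqref{split} with $\ell=q^{3/2}$ and by \eqref{Linf},
\[
\big\||D_x|^{\alpha-1}\p_x\p^\nu u\big\|_\infty\le C_Aq^{-3\alpha/2-\kappa}w_\nu.
\]
We split the transverse term at the frequency $R=q^{-1/4}$. The multiplier $(1-\psi_0(\xi/R))/\xi$ has a kernel of $L^1$ norm $O(1/R)$, so
\[
\|(1-\psi_0(D_x/R))\p_x^{-1}\p_y^2\p^\nu u\|_\infty\le CR^{-1}\|\p_y^2\p^\nu u\|_\infty\le C_Aq^{-3/4-\kappa}w_\nu.
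\]
If $\widehat f$ is supported in $|\xi|\le2R$, then $\|f\|_\infty\le CR^{1/2}\|f\|_2^{1/2}\|\p_yf\|_2^{1/2}$. Since $\beta>1/2$, \eqref{prim} gives $\|\p_y^j\p_x^{-1}u\|_2\le C_Aq^{1-\beta j}$ for $2\le j\le6$. Therefore
\begin{align*}
\|\psi_0(D_x/R)\p_x^{-1}\p_y^2\p^\nu u\|_\infty&\le C_AR^{\nu_1+1/2}q^{1-\beta(\nu_2+5/2)}\\
&\le C_Aq^{-3/8-\kappa-[\nu]}\le C_Aq^{-7/8-\kappa}w_\nu.
\end{align*}
By the choice of $\kappa$, each of these three bounds is at most $C_Aq^{\kappa-1}w_\nu$. This proves \eqref{force}.

\medskip

\emph{The full dispersion KP equation.} Let $h(y)=(py+\frac12cy^2)\chi(y)$, where $\chi\in C_c^\infty(\R)$ equals one on a sufficiently long interval. Define
\[
(\mathcal Sf)(x,y)=f(x+h(y),y).
\]
The shear $\mathcal S$ is an isometry of every Lebesgue space and an isomorphism of $\X^N$ and of the Sobolev spaces of integer order. The function $u=\mathcal S\tilde u$ solves \eqref{eq} with
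\[
L=l\,i\sgn(D_x)\,\mathcal S\,\omega(D)\,\mathcal S^{-1},\qquad\omega(\zeta)=\sqrt{|\zeta|\tanh|\zeta|}.
\]
This operator is skew-adjoint and commutes with $\p_x$. Let $L_0=L$ and $L_{j+1}=[\p_y,L_j]$, so that
\begin{equation}\label{leib}
\p^\nu Lu=\sum_{j=0}^{\nu_2}\binom{\nu_2}{j}L_j\p^{\nu-je_2}u.
\end{equation}
We claim that for each $j\ge0$ and $1<P<\infty$,
\begin{equation}\label{comm}
\|L_jf\|_P\le C\ell^{-1/2}\big(\|f\|_P+\ell\|\nabla f\|_P\big)\qquad(0<\ell\le1).
\end{equation}

Indeed, $\p_y\mathcal S=\mathcal SZ$ with $Z=\p_y+h'(y)\p_x$. So $L_j$ is obtained from $L$ on replacing $\omega(D)$ by its $j$-fold commutator with $Z$. Write $\omega=\omega_0+\omega_1$, where $\omega_0$ is $|\zeta|$ times a function in $C_c^\infty$ and $\omega_1\in S^{1/2}_{1,0}$. The kernel of $\omega_0(D)$ and all its derivatives are $O((1+|z|)^{-3})$, so $\omega_0(D)$ and its commutators with $Z$ are bounded on $L^P$. The operator $\omega_1(D)$ and its commutators with $Z$ have symbols in $S^{1/2}_{1,0}$. They therefore map the Bessel potential space $H^{1/2,P}$ to $L^P$; see \cite[Chapter 13]{Ta}. Finally, $\sgn(D_x)$ is bounded on $L^P$, and $\|f\|_{H^{1/2,P}}\le C\|f\|_P^{1/2}\|f\|_{W^{1,P}}^{1/2}$. This proves \eqref{comm}.

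In the energy estimate of Lemma~\ref{lem1}, the term $j=0$ of \eqref{leib} contributes nothing. By \eqref{comm} with $P=2$ and $\ell=q^\sigma$, the terms with $j\ge1$ add at most $Cq^{-\sigma/2}(E+1)$ to $E'$. Since $\sigma/2\le1-\theta$, \eqref{gron} and hence Lemma~\ref{lem1} remain valid.

Now take $P=24$. Interpolating between \eqref{L2} and \eqref{Linf} gives $\|\p^\nu u\|_P\le C_Aq^{-\kappa-1/P}w_\nu$ for $|\nu|\le6$. By \eqref{leib} and \eqref{comm} with $\ell=q^{3/2}$,
\[
\|\p^\nu Lu\|_P\le C_Aq^{-3/4-\kappa-1/P}w_\nu\qquad(|\nu|\le4).
\]
The rescaled Sobolev inequality
\[
\|f\|_\infty\le Cq^{-2/P}\big(\|f\|_P+q^{3/2}\|\p_xf\|_P+q^{1/2}\|\p_yf\|_P\big)
\]
then yields $\|\p^\nu Lu\|_\infty\le C_Aq^{-7/8-\kappa}w_\nu$ for $|\nu|\le3$. This implies \eqref{force}.

\medskip

For either equation, the argument of Section~\ref{sec2} now provides $|b|\le\delta$ such that the solution of \eqref{eq} satisfies \eqref{better} on $[0,1)$. Reversing the changes of variables, we find that $u_*$ is bounded and satisfies \eqref{rate}, with
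\[
T=\epsilon l\,(1+O(\epsilon))=\lambda^{-1}\big(1+O(\lambda^{-1/3})\big).
\]
The required smallness of $\epsilon$ depends on $\phi$ only through its support, finitely many of its derivatives, the constant $c_0$, and the bounds in the inverse function theorem. These are locally uniform among profiles supported in a fixed ball, and so is $\lambda_0$. \qed

\end{document}
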